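# The Cahn–Hilliard equation on random walk spaces without Poincaré inequality, reversibility or finite measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazón and Toledo proved that the Cahn–Hilliard equation has a unique mild $L^1$ solution on a connected, reversible random walk space of finite measure that satisfies a Poincaré inequality. We remove reversibility, finiteness and the Poincaré inequality. We also strengthen the conclusion: for every admissible $L^1$ datum there is a chemical potential, and the equation holds almost everywhere. We characterize the finite measure spaces on which the chemical potential is always integrable. For bounded data we prove existence with two arbitrary Markov kernels and no invariant measure.

## 1. Introduction and results

Let $(m_x)_{x\in X}$ be a Markov kernel on a measurable space $X$. Put $Pw(x)=\int w\,dm_x$ and $\Delta=P-\mathrm{Id}$. Let $\beta$ be a maximal monotone graph in $\mathbb R^2$ with $0\in\beta(0)$, whose domain has endpoints $\gamma^-<\gamma^+$ in $[-\infty,\infty]$. Let $I\subset\mathbb R$ be the closure of that domain, $\beta^0$ the minimal section, and $j(r)=\int_0^r\beta^0\in[0,\infty]$ for $r\in I$. We study

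$$u_t=\Delta\mu,\qquad \mu=v+K(u),\qquad v\in\beta(u),\qquad u(0)=u_0. \tag{CH}$$

The *model case* is $K=-\delta(P_2-\mathrm{Id})-c\,\mathrm{Id}$, where $P_2$ comes from a second Markov kernel. The quartic, logarithmic and obstacle potentials correspond to $\beta(r)=r^3$, $\beta(r)=\log\frac{1+r}{1-r}$ and $\beta=\partial I_{[-1,1]}$.

Except in Theorem D, we assume the following.

**(H)** The measure $\nu\ne0$ is $\sigma$-finite and invariant: $\int Pw\,d\nu=\int w\,d\nu$ for $w\ge0$. The space is connected: $\sum_{n\ge1}P^n1_D>0$ a.e. whenever $\nu(D)>0$. The map $K:L^1(\nu)\to L^1(\nu)$ is $L$-Lipschitz.

In the model case, $K$ is bounded on $L^1$ and $L^2$ as soon as $\int P_2w\,d\nu\le C\int w\,d\nu$ for $w\geq 0$.

Write $Q_T=(0,T)\times X$. Let $\langle w\rangle$ be the mean of $w\in L^1$, with $\langle w\rangle=0$ if $\nu(X)=\infty$. A datum $u_0\in L^1$ is *admissible* if $u_0\in I$ a.e. and $\gamma^-<\langle u_0\rangle<\gamma^+$. In finite measure, the last condition excludes only the constants $\gamma^\pm$.

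### Previous results

To my knowledge, the best result for general $\beta$ is that of Mazón and Toledo [MT, Theorem 4.4], which builds on Solera and Toledo [ST]. It gives a unique mild solution in the model case for admissible data. Besides connectedness, it assumes that

1. $\nu$ is finite;
2. $\nu$ is reversible for $P$;
3. a Poincaré inequality holds for $P$;
4. $P_2$ has an invariant measure comparable to $\nu$.

A mild solution is a limit of implicit Euler schemes and comes with no chemical potential. In [MT] a function $\mu$ is obtained only when $\int j(u_0)<\infty$ and, in addition, either $I$ is bounded (Remark 4.5), or $u_0\in L^2$ and $\nu$ is reversible for both kernels (Theorem 4.13).

Gal and Shomberg [GS] treat convolution kernels on bounded domains with regular potentials. For the porous medium equation ($K=0$) on infinite symmetric graphs, with continuous $\beta:\mathbb R\to\mathbb R$, mild $\ell^1$ solutions are studied in [BSW] and pointwise solutions with bounded data in [BHSW]. Those two papers also allow unbounded graph Laplacians, which we do not consider.

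### New results

We will see that $\mu$ need not be integrable, and that uniqueness fails if its growth is unrestricted. The following condition excludes an influx of mass from infinity.

**Definition.** A measurable $W:X\to[0,\infty)$ is *tame* if there are measurable $R_n:X\to[0,\infty)$ such that

$$R_n\to0\ \text{a.e.},\qquad (W-R_n)^+\in L^1,\qquad \|(\Delta R_n)^+\|_1\to0 .$$

Nonnegative integrable functions are tame. So are finite sums of tame functions, and nonnegative functions below a tame function. If $W$ is tame, then $PW<\infty$ a.e.

A *solution* of (CH) on $[0,T]$ is a jointly measurable pair $(u,\mu)$ such that:

- $u\in C([0,T];L^1)$ and $\int_0^T|\mu|\,dt$ is tame;
- for a.e. $x$, the function $u(\cdot,x)$ is absolutely continuous, $u(0,x)=u_0(x)$, and (CH) holds for a.e. $t$.

**Theorem A.** *Assume (H). For every admissible $u_0$ and every $T>0$, (CH) has a solution. Any two solutions satisfy*

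$$\|u(t)-\tilde u(t)\|_1\le e^{2Lt}\|u_0-\tilde u_0\|_1,$$

*so $u$ is unique. If $\nu(X)<\infty$, then mass is conserved and $u$ is also the unique mild solution in the sense of [MT].*

Thus assumptions 1–3 are unnecessary, and 4 is replaced by a weaker one-sided bound. The theorem covers $\mathbb Z^N$, convolution kernels on $\mathbb R^N$, nonreversible Markov chains, and walks with no spectral gap. The existence of $\mu$ for all admissible data is new even under 1–4.

If $\mu\in L^1(Q_T)$, then $u\in W^{1,1}(0,T;L^1)$ is a strong solution. The next theorem says when this happens.

**Theorem B.** *Assume (H).*

*(i) If $\nu(X)<\infty$, the following are equivalent.*

- *(a) There is $C$ with $\|w-\langle w\rangle\|_1\le C\|\Delta w\|_1$ for all $w\in L^1$.*
- *(b) For all $\beta,K,T$, every admissible datum has a solution with $\mu\in L^1(Q_T)$.*
- *(c) For $\beta(r)=r^3$ and some $K$, every $u_0\in L^1$ has a solution with $\mu\in L^1(Q_T)$ for some $T>0$.*

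*(ii) Let $X=\mathbb R^N$ with Lebesgue measure, and $Pw=J*w$ with $J$ a probability density. If $|\beta(r)|\le C|r|$ near $0$, every admissible datum has a solution with $\mu\in L^1(Q_T)$.*

Part (ii) includes all three model potentials.

Let $d\pi=dm_x(y)\,d\nu(x)$, whose two marginals both equal $\nu$. Put $\nabla w=w(y)-w(x)$ and $\mathcal D(w)=\frac12\int|\nabla w|^2d\pi$.

**Theorem C.** *Assume (H), and $\|K(z)\|_2\le C(1+\|z\|_2)$ on $L^1\cap L^2$. Let $u_0\in L^2$ be admissible with $\int j(u_0)<\infty$. Then there is a solution with $u\in W^{1,2}(0,T;L^2)$ and $\int_0^T\mathcal D(\mu)\,dt<\infty$.*

*Suppose also that $\nu(X)<\infty$ and that $K$ is linear and symmetric on $L^2$. Then $E(u)=\int (j(u)+\frac12uKu)\,d\nu$ satisfies*

$$E(u(t))+\int_0^t\mathcal D(\mu)\,ds=E(u_0). \tag{1}$$

*Moreover, every $L^2$ limit point $w$ of $u(t)$ as $t\to\infty$ is an equilibrium: $\lambda-Kw\in\beta(w)$ for a constant $\lambda$.*

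This extends [MT, Theorem 4.13, Proposition 5.3 and Theorem 5.5]. The last of these assumes Poincaré inequalities for both kernels.

For bounded data, no measure is needed. Let $\mathbb B$ be the space of bounded measurable functions on $X$, with the supremum norm $\|\cdot\|$.

**Theorem D.** *Let $P$ be any Markov kernel and let $K:\mathbb B\to\mathbb B$ be $L$-Lipschitz; in the model case, $P_2$ is arbitrary. Suppose $u_0$ and $\beta^0(u_0)$ belong to $\mathbb B$. Then there is a jointly measurable pair $(u,\mu)$, with $u$ locally Lipschitz in $t$, that satisfies (CH) for every $x$ and a.e. $t>0$, and*

$$|\mu(t,x)|\le e^{2Lt}\big(\|\beta^0(u_0)\|+\|K(u_0)\|\big).$$

*If $\beta$ is single-valued, this is the only such solution with $\mu$ bounded on bounded time intervals.*

Section 8 shows that tameness can be neither dropped nor replaced by integrability. It also shows that uniqueness in Theorem D can fail for multivalued $\beta$.

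**Method.** We solve a scalar equation at each point and couple these equations monotonically. In place of a Poincaré inequality, we bound $\int v\,dt$ on one set of positive measure and spread its finiteness by connectedness. The function $\int v\,dt$ plays the role of the odometer of the divisible sandpile [LP]. The two-parameter absorption in Section 4 is a device of Ammar and Wittbold [AW]. Treating $K$ as a Lipschitz perturbation follows [MT].

## 2. Preliminaries

We use connectedness in the following form.

**(Z)** If $P1_D=0$ a.e. outside $D$, then $D$ or its complement is null.

Indeed, $P1_D\le1_D$ gives $P^n1_D\le 1_D$ a.e. for all $n$.

**Lemma 1.** *Let $U$ be tame and $\Delta U\ge-H$, where $0\le H\in L^1$. Then $\Delta U\in L^1$ and $\int\Delta U\le0$. Equality holds if $\nu(X)<\infty$.*

*Proof.* Put $U_n=(U-R_n)^+\in L^1$, so that $\int\Delta U_n=0$. On $\{U>R_n\}$ we have $\Delta U_n\ge\Delta U-\Delta R_n$, and elsewhere $\Delta U_n\ge0$. Hence

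$$\Delta U_n+H+(\Delta R_n)^+\ge0 .$$

Since $0\le U_n\le U$ and $PU<\infty$, dominated convergence gives $\Delta U_n\to\Delta U$ a.e. By Fatou's lemma, $\int(\Delta U+H)\le\int H$.

Now let $\nu(X)<\infty$. We have $\Delta(U\wedge n)\le1_{\{U<n\}}\Delta U$, and the left side has integral zero. Letting $n\to\infty$ gives $\int\Delta U\ge0$. ∎

Let $u_1,u_2$ be absolutely continuous real functions of $t$, let $v_i\in\beta(u_i)$ a.e., and put $\chi=1_{\{u_1+v_1>u_2+v_2\}}$. Then, a.e.,

$$\chi\,(u_1-u_2)'=\big((u_1-u_2)^+\big)',\qquad \chi\,(v_1-v_2)=(v_1-v_2)^+ . \tag{2}$$

Where $u_1\ne u_2$, this follows from monotonicity. On $\{u_1=u_2\}$, use that $u_1'=u_2'$ a.e.

**Lemma 2.** *For $a\in I$ and $g\in L^1(0,T)$, the problem*

$$u'+2v=g,\qquad v\in\beta(u),\qquad u(0)=a$$

*has a unique solution $(u,v)=(\mathcal U(a,g),\mathcal V(a,g))\in W^{1,1}\times L^1$. Two solutions satisfy*

$$(u_1-u_2)^+(t)+2\int_0^t(v_1-v_2)^+\le(a_1-a_2)^++\int_0^t(g_1-g_2)^+ . \tag{3}$$

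*In particular, $(\mathcal U,\mathcal V)$ is order preserving, and continuous with values in $C[0,T]\times L^1$.*

*Proof.* Multiplying the difference of the equations by $\chi$ gives (3). Existence for $a\in D(\beta)$ and $g\in L^2$ is classical [Br, Théorème 3.6]. Approximate general data by such data. By (3), the solutions converge in $C[0,T]\times L^1$. The limit is a solution because $\beta$ is closed. ∎

We apply Lemma 2 at each $x$. Continuity of $(\mathcal U,\mathcal V)$ ensures joint measurability in $(t,x)$.

## 3. Comparison

For $u_0\in L^1$ and $f\in L^1(Q_T)$, consider

$$u_t=\Delta v+f,\qquad v\in\beta(u),\qquad u(0)=u_0. \tag{F}$$

Solutions are understood pointwise as above, with $\int_0^T|v|\,dt$ tame. We do not assume continuity in $L^1$.

**Proposition 3.** *Every solution of (F) has $u\in C([0,T];L^1)$. Any two solutions satisfy*

$$\|(u_1-u_2)^+(t)\|_1\le\|(u_{01}-u_{02})^+\|_1+\int_0^t\|(f_1-f_2)^+\|_1\,ds. \tag{4}$$

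*If $\nu(X)<\infty$, then $\int u(t)=\int u_0+\int_{Q_t}f$.*

*Proof.* The function $U=\int_0^t(v_1-v_2)^+ds$ is tame. By (2) and the inequality $\chi P(v_1-v_2)\le P(v_1-v_2)^+$,

$$0\le(u_1-u_2)^+(t)\le\Delta U+(u_{01}-u_{02})^++\int_0^t(f_1-f_2)^+ds .$$

Lemma 1 gives (4).

Comparison with the zero solution gives $\|u(s)\|_1\le\|u_0\|_1+\int_0^s\|f\|_1$. Since $u(s)\to u_0$ a.e. as $s\to0$, the Riesz–Scheffé lemma gives convergence in $L^1$. Comparison with a time translate gives

$$\|u(t+s)-u(t)\|_1\le\|u(s)-u_0\|_1+\int_0^t\|f(r+s)-f(r)\|_1\,dr. \tag{5}$$

So $u$ is uniformly continuous in $L^1$.

The comparison with zero also shows that Lemma 1 applies to $\int_0^tv^\pm ds$. In finite measure we get $\int\Delta\big(\int_0^tv\,ds\big)=0$, which is the mass identity. ∎

## 4. Proof of Theorem A

If $\nu(X)<\infty$, choose $\ell_0\in\beta(\langle u_0\rangle)$. Replace $u$ by $u-\langle u_0\rangle$, $\beta$ by $\beta(\cdot+\langle u_0\rangle)-\ell_0$, and $K$ by $K(\cdot+\langle u_0\rangle)+\ell_0$. We may therefore assume in all cases that

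$$\langle u_0\rangle=0,\qquad\gamma^-<0<\gamma^+ .$$

### 4.1 Local existence for (F)

**Proposition 4.** *Let $u_0\in L^1$ take values in $I$, and let $f\in L^1(Q_\tau)$. Suppose there are $k>0$ and $\ell\in\beta(k)$ with $k>2\ell\tau$ and*

$$\|u_0^+\|_1+\|f^+\|_{L^1(Q_\tau)}<(k-2\ell\tau)\,\nu(X). \tag{6}$$

*Suppose the analogous condition holds for $(-u_0,-f)$ and the graph $-\beta(-\,\cdot)$. Then (F) has a solution on $[0,\tau]$.*

*Proof.* **Step 1: absorption.** For $\varepsilon,\eta\in\{1,\frac12,\frac13,\dots\}$, consider

$$u_t=\Delta v-\varepsilon v^++\eta v^-+f,\qquad v\in\beta(u),\qquad u(0)=u_0, \tag{7}$$

where $v^-=\max(-v,0)$. This is the fixed point equation

$$v=\mathcal V\big(u_0,\;Pv+v-\varepsilon v^++\eta v^-+f\big).$$

By (3) and $\mathcal V(0,0)=0$, the right side maps $L^1(Q_\tau)$ to itself with Lipschitz constant $1-\frac12\min(\varepsilon,\eta)$. Hence (7) has a unique solution $(u_{\varepsilon,\eta},v_{\varepsilon,\eta})$ with $v_{\varepsilon,\eta}\in L^1(Q_\tau)$.

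The right side is nondecreasing in $v,u_0,f,\eta$ and nonincreasing in $\varepsilon$. By iteration, $v_{\varepsilon,\eta}$ is nondecreasing in $u_0,f,\eta$ and nonincreasing in $\varepsilon$. By Lemma 2, so is $u_{\varepsilon,\eta}$.

Let $(\bar u_\varepsilon,\bar v_\varepsilon)$ be the solution with data $(u_0^+,f^+)$. It is nonnegative, hence independent of $\eta$. Define $\underline v_\eta\le0$ in the same way from $(-u_0^-,-f^-)$. Then

$$\underline v_\eta\le v_{\varepsilon,\eta}\le\bar v_\varepsilon. \tag{8}$$

**Step 2: the barriers stay finite.** Put $V_\varepsilon=\int_0^\tau\bar v_\varepsilon\,dt$, $b_\varepsilon=\bar u_\varepsilon(\tau)$ and $G=u_0^++\int_0^\tau f^+dt$. Integrating (7) gives

$$b_\varepsilon+(1+\varepsilon)V_\varepsilon=G+PV_\varepsilon,\qquad \|b_\varepsilon\|_1+\varepsilon\|V_\varepsilon\|_1=\|G\|_1. \tag{9}$$

As $\varepsilon\downarrow0$, we have $b_\varepsilon\uparrow b$ and $V_\varepsilon\uparrow V$. Here $\|b\|_1\le\|G\|_1$ and

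$$b+V=G+PV\quad\text{a.e., in }[0,\infty]. \tag{10}$$

By (6), the set $A=\{b<k-2\ell\tau\}$ has positive measure.

Where $\bar u_\varepsilon<k$, we have $\bar v_\varepsilon\le\ell$, and therefore $\partial_t\bar u_\varepsilon\ge-2\bar v_\varepsilon\ge-2\ell$. Thus $t\mapsto(\bar u_\varepsilon\wedge k)+2\ell t$ is nondecreasing. On $A$ it follows that

$$\bar u_\varepsilon(t)\wedge k\le b+2\ell\tau<k\qquad(0\le t\le\tau).$$

Consequently,

$$\bar u_\varepsilon<k\quad\text{and}\quad V\le\ell\tau\qquad\text{on }A. \tag{11}$$

Let $D=\{V=\infty\}$. By (10), $PV<\infty$ a.e. outside $D$, so $P1_D=0$ there. The complement of $D$ contains $A$. By (Z), $D$ is null.

**Step 3: the barriers are tame.** Put $R_\varepsilon=V-V_\varepsilon\ge0$. Then $R_\varepsilon\to0$ a.e. and $V-R_\varepsilon\in L^1$. By (9) and (10),

$$\Delta R_\varepsilon=b-b_\varepsilon-\varepsilon V_\varepsilon\le b-b_\varepsilon ,$$

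and $b-b_\varepsilon\to0$ in $L^1$. So $V$ is tame. The same argument applies to the lower barrier.

**Step 4: the limit.** By (8), all $|v_{\varepsilon,\eta}|$ are bounded by one function $w$ such that $W=\int_0^\tau w\,dt$ is tame. In particular, $W+PW<\infty$ a.e. By monotonicity,

$$v=\lim_{\eta\downarrow0}\lim_{\varepsilon\downarrow0}v_{\varepsilon,\eta}$$

exists a.e., and $\int_0^\tau|v|\,dt\le W$ is tame. For a.e. $x$, dominated convergence gives $v_{\varepsilon,\eta}(\cdot,x)\to v(\cdot,x)$ and $Pv_{\varepsilon,\eta}(\cdot,x)\to Pv(\cdot,x)$ in $L^1(0,\tau)$, in this iterated limit. By Lemma 2,

$$v=\mathcal V(u_0,Pv+v+f),$$

and $u_{\varepsilon,\eta}(\cdot,x)$ converges uniformly to $u=\mathcal U(u_0,Pv+v+f)$. This pair solves (F). ∎

### 4.2 Global existence

Let $f\in L^1((0,\infty)\times X)$ satisfy $\int f(t)\,d\nu=0$ for a.e. $t$.

Every $I$-valued $z\in L^1$ with $\langle z\rangle=0$ satisfies $\|z^\pm\|_1<|\gamma^\pm|\,\nu(X)$. Indeed, this is trivial if the right side is infinite. Otherwise equality would force $z\equiv\gamma^\pm$. So Proposition 4 applies to $z$, from any starting time, for suitable $k$ and small $\tau$.

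Let $T^*>0$ be the supremum of the times reached by concatenating finitely many such local solutions. By (4), all these solutions have the same $u$.

Suppose $T^*<\infty$. By (5), $u(t)$ has an $L^1$ limit $z$ as $t\uparrow T^*$. This limit is $I$-valued and has mean zero. Choose the parameters in (6), and in its analogue, for the datum $z$ and starting time $T^*$. The inequalities are strict, so the same parameters work for the datum $u(s)$ and starting time $s$, when $s$ is near $T^*$. This continues the solution beyond $T^*$, a contradiction.

Thus (F) is solved on any $[0,T]$ in finitely many steps.

For $z\in C([0,T];L^1)$, let $\Gamma z$ be the solution of (F) with $f=\Delta K(z)$, extended by zero after $T$. This $f$ has integral zero at each time. By (4),

$$\|\Gamma z(t)-\Gamma\tilde z(t)\|_1\le2L\int_0^t\|z-\tilde z\|_1\,ds .$$

So $\Gamma$ is a contraction for an exponentially weighted supremum norm. Its fixed point solves (CH): since $K(u)\in L^1(Q_T)$, the function $\int_0^T|\mu|\,dt$ is tame exactly when $\int_0^T|v|\,dt$ is.

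The stability estimate follows from (4) and Gronwall's lemma. Mass conservation follows from Proposition 3.

### 4.3 The solution is mild

Let $\nu(X)<\infty$. The operator used in [MT] is

$$\mathbf B=\{(z,-\Delta w):z\in L^1,\ w\in L^2,\ w\in\beta(z)\}.$$

A mild solution of (CH) is a mild solution of $u'+\mathbf Bu\ni f$ with $f=\Delta K(u)$. We use these standard facts [AMRT, Appendix A]:

- strong solutions are mild, and mild solutions can be concatenated;
- an operator and its closure have the same mild solutions;
- uniform limits of mild solutions are mild if the forcing terms converge in $L^1$;
- for an accretive operator, mild solutions satisfy $\|u(t)-\tilde u(t)\|\le\|u(0)-\tilde u(0)\|+\int_0^t\|f-\tilde f\|$.

The operator $\mathbf B$ is accretive in $L^1$. Indeed, for $\chi=1_{\{z_1+w_1>z_2+w_2\}}$ we have $\chi(z_1-z_2)=(z_1-z_2)^+$ and

$$\int\chi\,\Delta(w_1-w_2)\le\int\Delta(w_1-w_2)^+=0 .$$

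By Gronwall's lemma, (CH) has at most one mild solution.

The closure of $\mathbf B$ contains every pair $(z,-\Delta w)$ with $z,w\in L^1$ and $w\in\beta(z)$. To see this, truncate $w$ at $\pm n$. Where $\pm w>n$, replace $z$ by a point of $\beta^{-1}(\pm n)$, which lies between $0$ and $z$. Then apply dominated convergence.

On each local step, $u_{\varepsilon,\varepsilon}$ is therefore a mild solution with forcing $f-\varepsilon v_{\varepsilon,\varepsilon}$. Lemma 1 and (10) give $\int b=\int G$, so $\varepsilon\|V_\varepsilon\|_1\to0$ by (9). The same holds for the lower barrier. By (8), $\varepsilon v_{\varepsilon,\varepsilon}\to0$ in $L^1(Q_\tau)$. By (4), $u_{\varepsilon,\varepsilon}\to u$ in $C([0,\tau];L^1)$. Hence $u$ is mild, and Theorem A is proved. ∎

## 5. Proof of Theorem B

To prove $\mu\in L^1(Q_T)$, it suffices to bound $\|V_\varepsilon\|_1$ uniformly in $\varepsilon$ on each local step. The lower barrier is treated symmetrically.

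**(a) ⇒ (b).** By (9), $\|\Delta V_\varepsilon\|_1\le2\|G\|_1$. By (a) and (11),

$$\nu(A)\langle V_\varepsilon\rangle\le\int_AV_\varepsilon+\|V_\varepsilon-\langle V_\varepsilon\rangle\|_1\le\ell\tau\,\nu(A)+2C\|G\|_1 .$$

**(b) ⇒ (c)** is immediate.

**(c) ⇒ (a).** If $\mu\in L^1(Q_T)$, then $u^3\in L^1(Q_T)$. So $u(t)\in L^2$ for some $t$, and

$$u_0=u(t)-\Delta\int_0^t\mu\,ds .$$

Thus $(g,w)\mapsto g+\Delta w$ maps $L^2\times L^1$ onto $L^1$. The open mapping theorem and duality give

$$\|\phi\|_\infty\le C\big(\|\phi\|_2+\|\Delta^*\phi\|_\infty\big)\qquad(\phi\in L^\infty).$$

Suppose that $\Delta^*$ does not have closed range. Then it is not bounded below on any closed subspace of finite codimension. By Kato's lemma [LT, Proposition 2.c.4], there is an infinite-dimensional closed subspace $Y\subset L^\infty$ on which its norm is at most $1/(2C)$. On $Y$ we have $\|\phi\|_\infty\le2C\|\phi\|_2$, so $Y$ is closed in $L^2$. This contradicts Grothendieck's theorem: in finite measure, a closed subspace of $L^2$ contained in $L^\infty$ is finite-dimensional [Ru, Theorem 5.2].

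Hence $\Delta^*$ has closed range, and so does $\Delta$. It remains to show that $\ker\Delta$ consists of constants. If $Pw=w$ and $a\in\mathbb R$, then $P(w-a)^+\ge(w-a)^+$. Both sides have the same integral, so they are equal. Then (Z) applies to every set $\{w>a\}$, and $w$ is constant. This proves (a).

**(ii).** Since $\nu(X)=\infty$, we may use in every step a fixed $k$ so small that $|\beta(r)|\le C|r|$ on $[-k,k]$. On $A$, (11) gives $\partial_t\bar u_\varepsilon\ge-2C\bar u_\varepsilon$. So $\bar u_\varepsilon(t)\le e^{2C\tau}b$ and $V_\varepsilon\le C'b$ on $A$.

The set $B=X\setminus A$ has finite measure. Put $Y_\varepsilon=1_BV_\varepsilon$ and $S=1_BP$. By (9),

$$Y_\varepsilon\le G+C'Pb+SY_\varepsilon .$$

Iterating gives

$$\|Y_\varepsilon\|_1\le n\|G+C'Pb\|_1+\|S^n\|_{L^1\to L^1}\|Y_\varepsilon\|_1 .$$

It suffices to show that $\|S^n\|_{L^1\to L^1}\to0$.

This norm is at most $\|\phi_n\|_\infty$, where $\phi_n=(P^*)^n1_B$ takes values in $[0,1]$. Since $|\hat J|<1$ a.e., Plancherel's theorem gives $\|\phi_n\|_2\to0$. For every $M$,

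$$\|\phi_{n+1}\|_\infty\le\|J1_{\{J>M\}}\|_1+\sqrt M\,\|\phi_n\|_2 .$$

Let $n\to\infty$ and then $M\to\infty$. ∎

**Remark.** For the regional convolution walk on a bounded $\Omega\subset\mathbb R^N$, we have $\Delta w=J*(w1_\Omega)-aw$ with $a=J*1_\Omega$. The first term is compact on $L^1(\Omega)$. Testing the Poincaré inequality on indicators of small sets gives $\operatorname{ess\,inf}_\Omega a>0$. Then $\Delta$ is Fredholm, and (a) holds. So in this setting **every mild solution of [MT] is a strong $L^1$ solution**.

## 6. Proof of Theorem C

Let $T_n$ be truncation at $\pm n$. Put $\Theta_n(s)=\int_0^sT_n$ and $j_n(r)=\int_0^rT_n(\beta^0)$, so that $j_n\uparrow j$. If $u$ is absolutely continuous and $v\in\beta(u)$, then

$$\partial_tj_n(u)=T_n(v)u_t\quad\text{a.e.},$$

because $u_t=0$ a.e. on the preimage of the countable set where $\beta$ is multivalued. Define

$$B_n(a,b)=\Theta_n(b)-\Theta_n(a)-T_n(a)(b-a)=\int_a^b(T_ns-T_na)\,ds .$$

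Then

$$\tfrac12(T_nb-T_na)^2\le B_n(a,b)\le\tfrac12(b-a)^2 .$$

If $v,h\in L^1$, equality of the marginals of $\pi$ gives

$$\int T_nv\,\Delta v\,d\nu=-\int B_n(v(x),v(y))\,d\pi,\qquad \int T_nv\,\Delta h\,d\nu=-\int h(y)\,\nabla T_nv\,d\pi. \tag{12}$$

**Regularity.** The normalization in Section 4 preserves the hypotheses of the first assertion. Let $f=\Delta h$ with $h\in L^1(Q_T)\cap L^2(Q_T)$, and multiply (7) by $T_nv$. The absorption term has a favourable sign. The second expression in (12) is at most $\frac12\mathcal D(T_nv)+\|h\|_2^2$.

Let $n\to\infty$, $\varepsilon\to0$ and $\eta\to0$, using Fatou's lemma, and add over the local steps. The constructed solution of (F) satisfies

$$\int j(u(t))+\frac12\int_0^t\mathcal D(v)\le\int j(u_0)+\int_0^t\|h\|_2^2 . \tag{13}$$

Jensen's inequality gives $\|u_t\|_2\le\sqrt{2\mathcal D(v)}+2\|h\|_2$. Taking $h=K(z)$, we find constants $C_0,C_1\ge1$, independent of $z$, such that

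$$1+\|\Gamma z(t)\|_2^2\le C_0+C_1\int_0^t(1+\|z\|_2^2)\,ds\qquad(t\le T).$$

So $\Gamma$ preserves the set of $z\in C([0,T];L^1)$ with $1+\|z(t)\|_2^2\le C_0e^{C_1t}$ for all $t$. This set is nonempty, and closed by Fatou's lemma. It therefore contains the fixed point. Now (13), the bound on $u_t$, and $\mathcal D(h)\le2\|h\|_2^2$ give the first assertion.

**Energy identity.** Return to the original variables. Let $\nu(X)<\infty$ and $h=Ku$. For a.e. $t$ we have $\nabla v\in L^2(\pi)\subset L^1(\pi)$. Then $\int\nabla\Theta_n(v)\,d\pi=0$, as one sees by truncating $\Theta_n(v)$ and using dominated convergence. So (12) still holds. Multiplying (CH) by $T_nv$ and letting $n\to\infty$ gives

$$\int j(u(t))-\int j(u_0)=-\int_0^t\Big(\mathcal D(v)+\int h(y)\nabla v\,d\pi\Big)ds .$$

By symmetry of $K$,

$$\frac{d}{dt}\,\frac12\int uKu=\int hu_t=\int h(x)\nabla v\,d\pi-\mathcal D(h).$$

Since $\mathcal D(\mu)=\mathcal D(v)+\int\nabla h\nabla v\,d\pi+\mathcal D(h)$, adding these gives (1).

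**Limit points.** Suppose $u(t_n)\to w$ in $L^2$ with $t_n\to\infty$. Then $E(u(t_n))$ is bounded below, so (1) gives

$$\int_0^\infty\|u_t\|_2^2\le2\int_0^\infty\mathcal D(\mu)<\infty .$$

Hence $u(t_n+t)\to w$ for each $t$. The datum $w$ is admissible by mass conservation, and $\int j(w)<\infty$ by (1) and Fatou's lemma. By Theorem A, the solution starting from $w$ is constant in time. By (1), its chemical potential has $\mathcal D(\mu(t))=0$ for a.e. $t$. Applying (Z) to the superlevel sets shows that $\mu(t)$ is constant. ∎

## 7. Proof of Theorem D

We solve for $Z=\int_0^t\mu\,ds$, with $u=u_0+\Delta Z$. This is the dual formulation familiar from the porous medium equation [Va]. Put $M=\|\beta^0(u_0)\|$ and fix $T$.

**Approximation.** Let $\beta_\varepsilon$ be the Yosida approximation of $\beta$. Define $\varphi_{\varepsilon,\eta}$ as $\beta_\varepsilon$ on $[0,\infty)$ and $\beta_\eta$ on $(-\infty,0]$. This function is Lipschitz and nondecreasing. It increases as $\varepsilon\downarrow0$, decreases as $\eta\downarrow0$, and satisfies $|\varphi_{\varepsilon,\eta}(u_0)|\le M$.

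For $h\in C([0,T];\mathbb B)$ and $\varphi=\varphi_{\varepsilon,\eta}$, solve the ordinary differential equation

$$Z'=\varphi(u_0+\Delta Z)+h,\qquad Z(0)=0$$

in $\mathbb B$. If $\Lambda\ge\operatorname{Lip}\varphi$, the map $Z\mapsto\varphi(u_0+PZ-Z)+\Lambda Z$ preserves order. Picard iteration for $e^{\Lambda t}Z$ therefore shows that solutions are nondecreasing in $\varphi$, $h$ and the initial value.

Adding a function $a(t)$ to $Z$ only adds $a'(t)$ to $h$. Comparison now gives

$$\begin{aligned}
\|Z(t)-\tilde Z(t)\|&\le\int_0^t\|h-\tilde h\|,\qquad\qquad \|Z(t)\|\le\int_0^t(M+\|h\|),\\
\|Z(t+s)-Z(t)\|&\le\|Z(s)\|+\int_0^t\|h(r+s)-h(r)\|\,dr .
\end{aligned}\tag{14}$$

For the second bound, compare with the zero solution, whose forcing is $-\varphi(u_0)$.

**Existence.** The pointwise limit $\mathcal Z(h)=\lim_{\eta\downarrow0}\lim_{\varepsilon\downarrow0}Z_{\varepsilon,\eta}$ exists by monotonicity and inherits (14). In particular, it belongs to $C([0,T];\mathbb B)$. The contraction principle gives a unique $Z$ such that

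$$Z=\mathcal Z(h),\qquad h=K(u_0+\Delta Z).$$

These fixed points are consistent for different $T$. By (14) and Gronwall's lemma,

$$\|Z(t+s)-Z(t)\|\le e^{2Lt}\|Z(s)\|,\qquad\limsup_{s\downarrow0}\frac{\|Z(s)\|}{s}\le M+\|K(u_0)\| .$$

So $Z$ and $h$ are Lipschitz. The function $\mu=\limsup_n n\,(Z(t+\frac1n)-Z(t))$ satisfies the stated bound, and $u_t=\Delta\mu$ by Fubini's theorem.

For this $h$, (14) shows that the $Z_{\varepsilon,\eta}$ are equi-Lipschitz. Fix $x$. We can choose $(\varepsilon_n,\eta_n)\to0$ so that $Z_n(\cdot,x)\to Z(\cdot,x)$ and $u_n:=(u_0+\Delta Z_n)(\cdot,x)\to u(\cdot,x)$ uniformly. The functions $v_n=(Z_n'-h)(\cdot,x)$ are uniformly bounded, and converge weakly in $L^2(0,T)$ to $(\mu-h)(\cdot,x)$. They satisfy

$$v_n\in\beta(u_n-\varepsilon_nv_n^++\eta_nv_n^-).$$

Maximal monotone operators are strongly–weakly closed. Hence $\mu-h\in\beta(u)$ at $x$, for a.e. $t$.

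**Uniqueness.** Let $\beta$ be single-valued, and take two solutions with bounded $\mu$. For each $x$ and a.e. $t$, the pairs $(u_i,v_i)$ lie in a fixed compact part of the graph of $\beta$. On this part, $\beta$ has a nondecreasing modulus of continuity $\omega$.

Put $Y=\int_0^t(\mu_1-\mu_2)\,ds$ and $N(t)=\|Y(t)\|$. Both are Lipschitz in $t$. Let $0<d\le\min(1,t)$. After exchanging the solutions if necessary, choose $x$ with $Y(t,x)\ge N(t)-d^2$. For $r\in[t-d,t]$,

$$(u_1-u_2)(r,x)=\Delta Y(r,x)\le N(r)-Y(r,x)\le Cd .$$

Thus $Y_t(r,x)\le\omega(Cd)+2LN(r)$, and

$$N(t)-N(t-d)\le d^2+d\,\omega(Cd)+2L\int_{t-d}^tN .$$

So $N'\le2LN$ a.e. Since $N(0)=0$, we get $N\equiv0$. ∎

## 8. Sharpness

Let $X=\{0,1,2,\dots\}$, with weight $2^{-n}$ on the edge $\{n,n+1\}$. From $n\ge1$ the walk steps right with probability $\frac13$ and left with probability $\frac23$. From $0$ it steps to $1$. The reversible measure is $\nu(0)=1$ and $\nu(n)=3\cdot2^{-n}$ for $n\ge1$.

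By Cauchy–Schwarz,

$$|w(n)-w(0)|^2\le C2^{n/2}\sum_{i<n}2^{-i/2}|w(i+1)-w(i)|^2 .$$

Summing against $\nu$ gives a Poincaré inequality. Take the model $K$ with $P_2=P$. Then all the hypotheses of [MT] hold.

**The chemical potential need not be integrable.** Let $\beta(r)=r^3$ and $u_0(n)=2^n/(n+1)^2$. Then $u_0\in L^1$, but $\int n\,u_0\,d\nu=\infty$.

Suppose $\mu\in L^1(Q_T)$. Then $u(t)\in L^3$ for some $t$, and $\int n|u(t)|\,d\nu<\infty$ by Hölder's inequality. Test the identity $u_0=u(t)-\Delta\int_0^t\mu\,ds$ with $\phi_R(n)=n\wedge R$. Reversibility and $|\Delta\phi_R|\le1$ give

$$\int\phi_Ru_0\,d\nu\le\int n|u(t)|\,d\nu+\|\mu\|_{L^1(Q_T)} .$$

Letting $R\to\infty$ gives a contradiction.

**Uniqueness fails without tameness.** Take the obstacle potential. The function $H(n)=2^n-1$ satisfies

$$H(0)=0,\qquad\Delta H=1_{\{0\}},\qquad\inf_{x\ne0}H(x)>0. \tag{15}$$

For $q>0$ and $0\le t\le1/q$, put

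$$u(t,0)=qt,\qquad u(t,x)=1\ \ (x\ne0),\qquad\mu(t)=(Ku(t))(0)+qH .$$

Then $u_t=\Delta\mu$. The function $v=\mu-Ku$ vanishes at $0$. For all large $q$ it is nonnegative elsewhere, because $|u|\le1$. So $v\in\beta(u)$. Different large values of $q$ give different pointwise solutions with the same admissible datum.

**Uniqueness in Theorem D can fail for multivalued $\beta$.** For simple random walk on $\mathbb Z^3$, with Green function $g$, the bounded function $H=g(0)-g$ satisfies (15). The same formulas give distinct solutions with bounded $\mu$ and the same datum.
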